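\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\sH{{\mathcal H}}
\newcommand\sC{{\mathcal C}}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\g{\gamma}
\newcommand\id{{\mathbf 1}}
\newcommand\normal{\trianglelefteq}
\newcommand\EG{\mathrm{EG}}

\title[Height functions and elementary amenability]{Height functions and elementary amenability:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph height function is an integer-valued function with periodic increments
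that gives every vertex both a higher and a lower neighbour. Such functions
are used to study self-avoiding walks on transitive graphs.

Grimmett and Li proved that all locally finite Cayley graphs of infinite,
finitely generated, elementary amenable groups have harmonic graph height
functions. A short, self-contained proof is given of the strong form of their
theorem. It uses neither ordinals nor random walks. The height function is
written down explicitly from any non-zero integer solution of a system of
$n-1$ homogeneous linear equations in $n$ unknowns.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

On an infinite, locally finite, transitive graph, the number of $n$-step
self-avoiding walks from a fixed vertex has an exponential growth rate, called
the \emph{connective constant} (see \cite{hm}). Many arguments about this
constant on $\ZZ^d$ rely on measuring the progress of a walk by its first
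coordinate. Grimmett and Li \cite{GL-loc} introduced \emph{graph height
functions} to take the place of that coordinate on other graphs. These
functions underlie the bridge and locality theorems of \cite{GL-loc,Lin} and
the pattern theorem of \cite{G26}, so one would like to know which graphs
have them.

Cayley graphs of virtually solvable groups were treated in \cite{GL-Cayley}.
The main existence theorem of \cite{GL-amen} extends this to elementary
amenable groups. We reprove that theorem here in its strong form,
\cite[Thms 4.1, 9.1]{GL-amen}: the height function is harmonic, and its
increments are invariant under a proper normal subgroup of finite index that
does not depend on the generating set. The other results of \cite{GL-amen},
on the Grigorchuk group and on non-amenable graphs, are not considered.

\subsection{Earlier proofs}

The proof in \cite{GL-amen} carries height functions through Chou's ordinal
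hierarchy \cite{Chou} by transfinite induction. The journal version
\cite{GL-EJC} extends the theorem to virtually indicable groups (see also
\cite{GL-wt}). This gives the simplest earlier route known to us, which
combines two results.
\begin{enumerate}
\item[(a)] Infinite, finitely generated, elementary amenable groups are
virtually indicable. Hillman \cite[Lemma 1.7]{Hill} proves this by
transfinite induction.
\item[(b)] A non-zero homomorphism $F$ from a finite-index normal subgroup to
$\ZZ$ gives rise to a harmonic graph height function. This follows from
\cite[Thm 3.4]{GL-Cayley}. There, $F$ is extended by means of random walk, the
extension is shown to be harmonic and rational-valued, and it is then modified
so as to increase at every vertex.
\end{enumerate}

\subsection{Summary of the proof}

We keep this division, and prove both parts in full by more elementary means.
\begin{enumerate}
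\item[(a)] (Proposition \ref{prop:ind}) Once the assertion is made for all
sections of a group, it is preserved by the four operations that define
elementary amenability. Neither the ordinal hierarchy nor the theorem that it
exhausts the class is then needed.
\item[(b)] (Proposition \ref{prop:ht}) The main saving comes from extending an
\emph{unspecified multiple} of $F$. For a subgroup of index $n$, harmonicity
becomes a system of $n-1$ homogeneous equations in $n$ unknowns, and any
non-zero integer solution will serve. There is no random walk, maximum
principle, or uniqueness argument, and rationality needs no separate proof.
One formula, \eqref{eq:h}, turns the solution into a height function.
\end{enumerate}

Several of the ideas are inherited. The distinction between finite and
infinite index in Section \ref{sec:pf1} is the one made in the inductive
proofs. Improving a harmonic function by combining its translates is an idea
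of \cite{GL-Cayley}, to which \eqref{eq:h} gives a closed form. Harmonic
functions have been obtained from finite linear systems before, for crystal
lattices by Kotani and Sunada \cite{KS}, and for virtually nilpotent groups by
Meyerovitch, Perl, Tointon, and Yadin \cite{MPTY}. For harmonic extension from
finite-index subgroups in general, see \cite[Prop.\ 3.4]{MY}. We note that
\cite[Thm 3.4]{GL-Cayley} also covers unimodular actions that are not free,
and includes a uniqueness statement. Neither feature is part of the theorem
proved here.

Sections \ref{sec:groups} and \ref{sec:ht} contain the definitions. The
theorem is stated in Section \ref{sec:eag} and deduced there from the two
propositions, whose proofs occupy Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Groups and Cayley graphs}\label{sec:groups}

Let $\Ga$ be a group with identity $\id$, generated by a finite set
$S=S^{-1}$ with $\id\notin S$. The \emph{Cayley graph} $G(\Ga,S)$ is the
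simple graph on $\Ga$ in which the neighbours of $v$ are the $|S|$ vertices
$vs$, $s\in S$. All Cayley graphs below are of this form. They are connected
and locally finite, and $\Ga$ acts on them by left multiplication.

A \emph{section} of a group is a homomorphic image of one of its subgroups.
A group is \emph{virtually indicable} if some finite-index subgroup has a
non-zero homomorphism to $\ZZ$. We assume only three textbook facts about
groups.
\begin{enumerate}
\item[(F1)] A finite-index subgroup of a finitely generated group is finitely
generated.
\item[(F2)] A finite-index subgroup of $\Ga$ contains a finite-index normal
subgroup of $\Ga$.
\item[(F3)] An infinite, finitely generated, abelian group maps onto $\ZZ$.
\end{enumerate}

\section{Height functions}\label{sec:ht}

Let $G=G(\Ga,S)$. For $f:\Ga\to\ZZ$, $v\in\Ga$, and $s\in S$, put
\[
\nabla_s f(v)=f(vs)-f(v),\qquad Lf(v)=\sum_{s\in S}\nabla_s f(v).
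\]
The function $f$ is \emph{harmonic} if $Lf\equiv0$, that is, if each value is
the average of the neighbouring values. For $\sH\le\Ga$, it is
\emph{$\sH$-difference-invariant} if $f(\g v)-f(\g w)=f(v)-f(w)$ for all
$\g\in\sH$ and $v,w\in\Ga$. Since $G$ is connected, it is enough to check this
for neighbours $v$, $w$. Thus $f$ is $\sH$-difference-invariant if and only if
\begin{equation}\label{eq:per}
\text{for each $s\in S$, the function $\nabla_s f$ is constant on every coset $\sH v$.}
\end{equation}

\begin{definition}[\cite{GL-amen}]\label{def:ht}
Let $\sH\normal\Ga$ have finite index, and let $h:\Ga\to\ZZ$. The pair
$(h,\sH)$ is a \emph{strong graph height function} on $G$ if
\begin{enumerate}
\item[(a)] $h(\id)=0$,
\item[(b)] $h$ is $\sH$-difference-invariant,
\item[(c)] every vertex $v$ has neighbours $u$, $w$ with $h(u)<h(v)<h(w)$.
\end{enumerate}
\end{definition}

Here $\sH$ acts freely on $G$ with finitely many orbits. Such a pair is
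therefore a unimodular graph height function in the sense of
\cite{GL-loc,GL-EJC}.

\section{Elementary amenable groups}\label{sec:eag}

Following Day \cite{Day}, consider the classes of groups that contain all
finite groups and all abelian groups, and are closed under subgroups,
quotients, extensions, and directed unions. The smallest such class is denoted
$\EG$, and its members are called \emph{elementary amenable}.

\begin{theorem}[Grimmett and Li \cite{GL-amen}]\label{thm:main}
Let $\Ga\in\EG$ be infinite and finitely generated. There is a subgroup
$\sH\normal\Ga$, with $1<[\Ga:\sH]<\infty$, such that every Cayley graph of
$\Ga$ has a strong graph height function $(h,\sH)$ with $h$ harmonic.
\end{theorem}

This follows from two propositions. The second also yields the extension to
virtually indicable groups given in \cite{GL-EJC}.

\begin{proposition}\label{prop:ind}
Every infinite, finitely generated $\Ga\in\EG$ is virtually indicable.
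\end{proposition}

\begin{proposition}\label{prop:ht}
Let $\Ga$ be finitely generated, let $\sH\normal\Ga$ have finite index, and
let $F:\sH\to\ZZ$ be a non-zero homomorphism. Every Cayley graph of $\Ga$ has
a strong graph height function $(h,\sH)$ with $h$ harmonic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ind}, some finite-index subgroup of $\Ga$ has a
non-zero homomorphism $F$ to $\ZZ$, which we may take to be onto. Then
$F^{-1}(2\ZZ)$ is a proper subgroup of $\Ga$ with finite index. By (F2), it
contains some $\sH\normal\Ga$ with $1<[\Ga:\sH]<\infty$. The image $F(\sH)$
has finite index in $\ZZ$, so it is non-zero. Apply Proposition \ref{prop:ht}
to the restriction of $F$ to $\sH$.
\end{proof}

\section{Proof of Proposition \ref{prop:ind}}\label{sec:pf1}

Call a group \emph{bad} if it is infinite, finitely generated, and not
virtually indicable. We claim that
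\begin{equation}\label{eq:bad}
\text{if $\La$ is bad and $M\normal\La$, then $M$ or $\La/M$ is bad.}
\end{equation}
If $M$ has finite index, then $M$ is bad, by (F1) and because its finite-index
subgroups have finite index in $\La$. Otherwise $\La/M$ is bad, because a
non-zero homomorphism to $\ZZ$ from a finite-index subgroup of $\La/M$ would
pull back to one from a finite-index subgroup of $\La$.

Let $\sC$ be the class of groups with no bad section. Every group is a section
of itself, so it suffices to show that $\EG\subseteq\sC$. The class $\sC$
contains the finite groups, and by (F3) the abelian groups. It is closed under
subgroups and quotients, since a section of a section is a section. For the
other two operations, suppose that a group $K$ has a bad section $\La$, given
by a subgroup $A\le K$ and a surjective homomorphism $\pi:A\to\La$.

\smallskip\noindent
\emph{Directed unions.} Let $K$ be the directed union of subgroups $K_j$. Lift
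a finite generating set of $\La$ to $A$. The lifts lie in a single $K_j$, and
so $\La=\pi(A\cap K_j)$. Hence $K_j\notin\sC$.

\smallskip\noindent
\emph{Extensions.} Let $N\normal K$, and set $M=\pi(A\cap N)\normal\La$. Then
$M$ is a section of $N$. Also $\La/M$ is a section of $K/N$, being a quotient
of $A/(A\cap N)\cong AN/N$. By \eqref{eq:bad}, $N\notin\sC$ or
$K/N\notin\sC$.

\smallskip
Thus $\sC$ is closed under all four operations, and $\EG\subseteq\sC$.\qed

\section{Proof of Proposition \ref{prop:ht}}\label{sec:pf2}

Fix $G=G(\Ga,S)$, and let $t_0=\id,t_1,\dots,t_{n-1}$ represent the $n$ cosets
of $\sH$.

\medskip\noindent
\emph{A non-constant harmonic function.}
Let $a_0=0$. For integers $c,a_1,\dots,a_{n-1}$, to be chosen shortly, define
$f:\Ga\to\ZZ$ by
\[
f(\g t_i)=cF(\g)+a_i,\qquad \g\in\sH,\ 0\le i<n.
\]
Then $f(\g v)=cF(\g)+f(v)$ for $\g\in\sH$ and $v\in\Ga$, so $f$ satisfies
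\eqref{eq:per}. Right multiplication by $v$ permutes the cosets $\sH t_i$.
Hence, for $v\in\Ga$ and $s\in S$,
\begin{equation}\label{eq:perm}
\bigl(\nabla_s f(t_iv)\bigr)_{0\le i<n}\quad\text{is a rearrangement of}\quad
\bigl(\nabla_s f(t_i)\bigr)_{0\le i<n}.
\end{equation}
In particular,
\[
\sum_i\nabla_s f(t_i)=-\sum_i\nabla_{s^{-1}}f(t_is)=-\sum_i\nabla_{s^{-1}}f(t_i).
\]
Summing over $s\in S=S^{-1}$ gives
\begin{equation}\label{eq:sum}
\sum_{i=0}^{n-1}Lf(t_i)=0.
\end{equation}

The conditions $Lf(t_i)=0$, $1\le i<n$, are $n-1$ homogeneous linear equations
with integer coefficients in the $n$ unknowns $c,a_1,\dots,a_{n-1}$. Choose a
non-zero integer solution. By \eqref{eq:sum}, $Lf(t_0)=0$ as well. Since $Lf$
is constant on cosets, $f$ is harmonic. It is not constant, because $f(\id)=0$
while $f(t_i)=a_i$ and $f|_\sH=cF$ do not all vanish.

\medskip\noindent
\emph{The height function.}
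As $G$ is connected, there is $r\in S$ with $\nabla_r f\not\equiv0$. Take an
integer $m>\max_i|\nabla_r f(t_i)|$, and define $h:\Ga\to\ZZ$ by
\begin{equation}\label{eq:h}
h(v)=\sum_{i=0}^{n-1}m^i\bigl[f(t_iv)-f(t_i)\bigr].
\end{equation}
Then $h(\id)=0$, and
\begin{equation}\label{eq:dh}
\nabla_s h(v)=\sum_{i=0}^{n-1}m^i\,\nabla_s f(t_iv),\qquad v\in\Ga,\ s\in S.
\end{equation}
Summing over $s$ shows that $h$ is harmonic. Since $\sH$ is normal, the coset
$\sH t_iv$ is unchanged when $v$ is replaced by $\g v$ with $\g\in\sH$.
Therefore $h$ satisfies \eqref{eq:per}.

It remains to check Definition \ref{def:ht}(c). Fix $v$, and take $s=r$ in
\eqref{eq:dh}. By \eqref{eq:perm}, the integers $\nabla_r f(t_iv)$ are not all
zero, and each is smaller than $m$ in absolute value. If the first non-zero
one has index $j$, then $\nabla_r h(v)$ is not divisible by $m^{j+1}$, so
$\nabla_r h(v)\ne0$. The increments $\nabla_s h(v)$, $s\in S$, thus sum to
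zero without all being zero. One of them is therefore positive, and another is
negative.\qed

\begin{remark}
The function $f$ need not itself be a height function. Let
$\Ga=\ZZ^2\rtimes\langle\sigma\rangle$, where the involution $\sigma$
exchanges the coordinates, and let $S=\{(\pm1,0),\sigma\}$. With $\sH=\ZZ^2$,
$F(x,y)=x$, and $t_1=\sigma$, one solution is $f((x,y)\sigma^k)=x$. All its
increments vanish at the vertices $(x,y)\sigma$. Formula \eqref{eq:h}, with
$r=(1,0)$ and $m=2$, gives the height function $h((x,y)\sigma^k)=x+2y$.
\end{remark}

\end{document}
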